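\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{On sets of points of the Hermitian surface of which no three lie in a tangent plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Shult and Thas by proving that, for every odd prime power $q$, a pseudo-oval on the elliptic quadric $Q^-(5,q)$ is a pseudo-conic. Equivalently, if $S$ is a set of $q^2+1$ points of the Hermitian surface of $\PG(3,q^2)$, no three in a tangent plane, then $S$ is the classical example. For large odd $q$ we prove that any such set with more than $q^2-q+3$ points is contained in the classical example, a bound which is within $2$ of best possible. For even $q\geq 4$ we prove that the largest such set has exactly $q^2-q+1$ points.
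\end{abstract}

\section{Introduction}

Let ${\cal H}$ be the Hermitian surface of $\PG(3,q^2)$, that is, the set of isotropic points of the form
$$
h(u,v)=u_0v_3^q+u_3v_0^q-u_1v_1^q-u_2v_2^q
$$
on $V=\F_{q^2}^4$. Its tangent planes are the planes $w^\perp$ with $w\in{\cal H}$. Let $S$ be a set of at least three points of ${\cal H}$, no three of which lie in a tangent plane.

A simple count gives $|S|\leq q^2+1$, and Shult \cite{Shult} called the sets attaining this bound {\em special sets}. They exist only when $q$ is odd. The known ones are the images under the unitary group of
$$
{\cal V}=\{(1,s,s^q,s^{q+1}) \ | \ s\in\F_{q^2}\}\cup\{(0,0,0,1)\},
$$
and we call these {\em classical}.

A {\em pseudo-oval} of $\PG(5,q)$ is a set of $q^2+1$ lines, any three of which span the space. It is a {\em pseudo-conic} if it is obtained from a conic of $\PG(2,q^2)$ by regarding $\F_{q^2}^3$ as a vector space over $\F_q$. The Klein correspondence identifies the points of ${\cal H}$ with the lines of the elliptic quadric $Q^-(5,q)$, and special sets with the pseudo-ovals on that quadric. The following question goes back to the work of Shult and Thas \cite{ST1994,ST1995} in the 1990s, see \cite{BMS}. It is Open Problem 6 in the recent survey of Hirschfeld and Thas \cite{HT}.

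\begin{problem} \label{problem}
Is every pseudo-oval on $Q^-(5,q)$, $q$ odd, a pseudo-conic? Equivalently, is every special set classical?
\end{problem}

We shall show that the answer is yes for every odd $q$ (Theorem~\ref{special} and Corollary~\ref{pseudo}).

We shall also treat sets below the bound. For $q$ odd, $S$ lies in a classical special set whenever $|S|>q^2+1-q/3$ and, if $q$ is large enough, whenever $|S|>q^2-q+3$ (Theorem~\ref{main}). For $q\geq 4$ even, $|S|\leq q^2-q+1$ (Theorem~\ref{even}). The planar arcs of Kestenband \cite{Kestenband}, recalled in the appendix, give sets $S$ of size $q^2-q+1$ for every $q$. So the bound for $q$ even is exact, and $q^2-q+3$ cannot be lowered by more than $2$.

Shult and Thas settled the corresponding question for the hyperbolic quadric, see \cite[Theorem 7.8]{HT}. For the elliptic quadric, earlier results recognise the classical example under an additional hypothesis. Cossidente, King and Marino \cite{CKM} did so in terms of the Segre invariants of its triples. Thas \cite{Thas2011} proved that a pseudo-oval of odd order is a pseudo-conic if each triple of its elements is in perspective with the triple of their tangent spaces. Bamberg, Monzillo and Siciliano \cite{BMS} gave a characterisation by means of an association scheme, and Bamberg and Van de Voorde \cite{BV} gave local characterisations. For smaller sets of subspaces there is the extension theorem of Penttila and Van de Voorde \cite{PV}, which assumes that some projection lies in a Desarguesian spread.

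Much of the interest in Problem~\ref{problem} comes from the geometries built on pseudo-ovals. A pseudo-oval of $\PG(5,q)$ determines a translation generalised quadrangle and an elation Laguerre plane, both of order $q^2$, see \cite{PT,PV}. No non-classical example of either is known in odd order, and a non-classical special set would have produced both.

Our method is the one used for arcs by Ball \cite{Ball2012} and by Ball and De Beule \cite{BDB}, following Segre \cite{Segre1955,Segre1967}. The unused members of a pencil are recorded in a tangent function. Multiplying together all the non-zero elements of the field relates different tangent functions, and these relations are then combined with interpolation. In $\PG(5,q)$ the pencils are replaced by spreads which need not be Desarguesian, so there is no field in which to multiply. On ${\cal H}$, however, the lines of the surface can serve as the pencils. The resulting relation compares $h(x,y)$ with its conjugate $h(y,x)$, and this is what forces $S$ into a Baer subgeometry.

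\section{The tangent function and the Segre invariant}

We choose a vector for each point and use the same letter for both. The {\em Segre invariant} of three distinct points $x,y,z$ of $S$ is
$$
[x,y,z]=h(x,y)h(y,z)h(z,x).
$$
Changing the vectors multiplies it by an element of $\F_q^*$, and $[x,z,y]=[x,y,z]^q$. We call the triple {\em real} if $[x,y,z]\in\F_q$.

\begin{lemma} \label{basic}
Any three points $x,y,z$ of $S$ span a non-degenerate plane, and
$$[x,y,z]+[x,y,z]^q\neq 0.$$
In particular $h(x,y)\neq 0$, and if $q$ is even then no triple is real.
\end{lemma}

\begin{proof}
The subspace $\{x,y,z\}^\perp$ contains no point of ${\cal H}$. Every line meets ${\cal H}$, so this subspace is a non-isotropic point. Hence $x,y,z$ is a basis of a non-degenerate subspace, and its Gram determinant is $[x,y,z]+[x,y,z]^q$.
\end{proof}

For $x\in S$ put
$$
F_x(v)=\prod_{z\in S\setminus\{x\}}h(v,z).
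$$
Let $w$ be a point of ${\cal H}\cap x^\perp$ other than $x$. For each $\lambda\in\F_{q^2}$ the point $w+\lambda x$ is isotropic and orthogonal to $x$, so it is orthogonal to at most one more point of $S$. Thus $F_x(w+\lambda x)$, which is a polynomial in $\lambda$ of degree $|S|-1$, has $|S|-1$ distinct roots in $\F_{q^2}$. It therefore divides $\lambda^{q^2}-\lambda$, and
$$
t=q^2+1-|S|
$$
is non-negative. This will be the meaning of $t$ throughout.

The cofactors obtained on the different lines through $x$ come from a single form, which we call the {\em tangent function at $x$}. Dividing in this way is a familiar device for R\'edei polynomials, see Sz\H{o}nyi \cite{Szonyi}.

\begin{lemma} \label{tangent}
For each $x\in S$ there is a form $T_x$ of degree $t$ on $x^\perp$, with $T_x(x)\neq 0$, such that for every point $w\neq x$ of ${\cal H}\cap x^\perp$,
$$
F_x(w+\lambda x)\,T_x(w+\lambda x)=\lambda^{q^2}-\lambda
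$$
as polynomials in $\lambda$.
\end{lemma}

\begin{proof}
Write the vectors of $x^\perp$ as $u+\lambda x$, with $u$ in a fixed complement of $\langle x\rangle$. Then $F_x(u+\lambda x)$ is homogeneous in $\lambda$ and the coordinates of $u$, and its leading coefficient in $\lambda$ is the non-zero constant $F_x(x)$. Let $T_x(u+\lambda x)$ be the quotient when $\lambda^{q^2}$ is divided by it as a polynomial in $\lambda$. This is a form of degree $t$, and $T_x(x)=F_x(x)^{-1}$.

Since $F_x$ has degree at least two, $\lambda^{q^2}-\lambda$ has the same quotient. When $u$ is a non-zero isotropic vector that division is exact, which is the identity for $w=u$. For $w=u+\mu x$ with $\mu\in\F_{q^2}$, replace $\lambda$ by $\lambda+\mu$.
\end{proof}

For $a\in S$, let $\Gamma_a$ be the graph on $S\setminus\{a\}$ in which $x$ and $y$ are adjacent if $\{a,x,y\}$ is real. When working with $\Gamma_a$ we scale the vectors so that $h(x,a)=1$ for all $x\neq a$. Then $[a,x,y]=h(x,y)$, so $x$ and $y$ are adjacent precisely when $h(x,y)\in\F_q$. In particular, a triangle of $\Gamma_a$ is a real triple.

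\begin{lemma} \label{span}
Let $b_1,\ldots,b_k$ be a basis of a non-degenerate subspace $U$, with $h(b_i,b_j)\in\F_q$ for all $i,j$. Then its $\F_q$-span is
$$
\{v\in U \ | \ h(v,b_i)\in\F_q \mbox{ for all } i\},
$$
and on this set $h$ is a non-degenerate symmetric bilinear form over $\F_q$.
\end{lemma}

\begin{proof}
The coordinates of $v$ and the values $h(v,b_i)$ are related by the Gram matrix, which is an invertible symmetric matrix over $\F_q$.
\end{proof}

For special sets the next lemma is essentially the characterisation in \cite{CKM}.

\begin{lemma} \label{allreal}
If $|S|>q+1$ and every triple of $S$ is real, then $q$ is odd and $S$ is contained in a classical special set.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}, $q$ is odd and $S$ spans a non-degenerate subspace of dimension three or four. Scale the vectors as for some $\Gamma_a$, so that $h(x,y)\in\F_q$ for all $x,y\in S$. Apply Lemma~\ref{span} to a basis of this subspace chosen from $S$, and let $U_0$ be the $\F_q$-span of the basis. Then $S$ consists of pairwise non-orthogonal points of the non-degenerate quadric $h(v,v)=0$ of $U_0$. A conic or a hyperbolic quadric has at most $q+1$ such points, so $U_0$ has dimension four and the quadric is elliptic.

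The set ${\cal V}$ is the elliptic quadric defined by $h$ on the $\F_q$-space
$$\{(\alpha,\beta,\beta^q,\gamma) \ | \ \alpha,\gamma\in\F_q,\ \beta\in\F_{q^2}\}.$$
This space is isometric to $U_0$. The $\F_{q^2}$-linear extension of an isometry between them is a unitary map of $V$, and the image of ${\cal V}$ contains $S$.
\end{proof}

\section{The main lemma}

The following is a lemma of tangents for the Hermitian surface.

\begin{lemma} \label{segre}
Suppose that $t\leq q$ and let $x,y$ be distinct points of $S$. Then
$$
h(x,y)\,T_x=h(y,x)\,T_y
$$
as forms on the line $x^\perp\cap y^\perp$, and this form is not zero.
\end{lemma}

\begin{proof}
Since $h(x,y)\neq0$, the line $x^\perp\cap y^\perp$ is non-degenerate and contains neither $x$ nor $y$. Let $w$ be any of its $q+1$ isotropic points. The factor of $F_x(w+\lambda x)$ corresponding to $y$ is $\lambda h(x,y)$. Comparing the coefficients of $\lambda$ in Lemma~\ref{tangent}, we find
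$$
h(x,y)\,T_x(w)\prod_{z\in S\setminus\{x,y\}}h(w,z)=-1.
$$
The product is unchanged when $x$ and $y$ are interchanged, so
$$h(x,y)T_x(w)=h(y,x)T_y(w)\neq 0.$$
Two binary forms of degree $t\leq q$ which agree at $q+1$ points are equal.
\end{proof}

We call a plane {\em twisted} if it contains a triple of $S$ which is not real.

\begin{lemma} \label{twisted}
Suppose that $t\leq q$. If the plane $r^\perp$ is twisted, then $T_x(r)=0$ for every $x\in S\cap r^\perp$. Any two points of $S$ lie in at most $t$ twisted planes.
\end{lemma}

\begin{proof}
Let $\{x,y,z\}$ be a triple in $r^\perp$ which is not real. Evaluate Lemma~\ref{segre} at $r$ for the pairs $(x,y)$, $(y,z)$ and $(z,x)$, and multiply. This gives
$$
\big([x,y,z]-[x,y,z]^q\big)\,T_x(r)T_y(r)T_z(r)=0.
$$
So one of the three tangent functions vanishes at $r$, and by Lemma~\ref{segre} so does the tangent function at every other point of $S\cap r^\perp$.

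The planes through two points $x$ and $y$ are the planes $r^\perp$ with $r\in x^\perp\cap y^\perp$, and $T_x$ has at most $t$ zeros on this line.
\end{proof}

\begin{theorem} \label{special}
If $|S|=q^2+1$, then $q$ is odd and $S$ is classical.
\end{theorem}

\begin{proof}
Here $t=0$, so by Lemma~\ref{twisted} no plane is twisted. Every triple is therefore real, and Lemma~\ref{allreal} applies.
\end{proof}

\begin{cor} \label{pseudo}
For $q$ odd, every pseudo-oval contained in a non-singular quadric of $\PG(5,q)$ is a pseudo-conic.
\end{cor}

\begin{proof}
We use three facts from \cite[Section 7.2]{HT}. The statement holds for the hyperbolic quadric, the pseudo-ovals on $Q^-(5,q)$ correspond to the special sets, and $Q^-(5,q)$ contains a pseudo-conic. By Theorem~\ref{special} the special sets form one orbit of the unitary group, which acts on $Q^-(5,q)$ by collineations of $\PG(5,q)$ through the Klein correspondence. So every pseudo-oval on $Q^-(5,q)$ is the image of a pseudo-conic under a collineation.
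\end{proof}

\section{The case $q$ is even}

\begin{theorem} \label{even}
If $q\geq 4$ is even, then $|S|\leq q^2-q+1$, and this bound is attained.
\end{theorem}

\begin{proof}
A set of this size is given in Lemma~\ref{kestenband}. Suppose that $S$ is larger, so that $t\leq q-1$. By Lemma~\ref{basic}, every plane containing three points of $S$ is twisted.

Assume first that $S$ spans $V$. Given a twisted plane $\pi$, choose $x\in S\cap\pi$ and $a\in S\setminus\pi$. No three points of $S$ are collinear, so the planes joining $a$ and $x$ to the other points of $S\cap\pi$ are distinct. By Lemma~\ref{twisted}, $|S\cap\pi|\leq t+1$. Counting the points of $S$ on the twisted planes through two of them, we get
$$q^2-1-t\leq t(t-1),$$
which is false for $t\leq q-1$.

Hence $S$ is an arc in a non-degenerate plane $\pi$. Segre \cite{Segre1967} proved that an arc of $\PG(2,q^2)$, $q$ even, with more than $q^2-q+1$ points is contained in a hyperoval. This hyperoval has $t+1$ points outside $S$. For each $x\in S$ the line $x^\perp\cap\pi$ meets $S$ only in $x$, so it contains one of these $t+1$ points. A point $v$ of $\pi$ is on at most two such lines, since the line $v^\perp\cap\pi$ has at most two points of $S$. Therefore $q^2-q+2\leq |S|\leq 2(t+1)\leq 2q$, which is false for $q\geq4$.
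\end{proof}

\section{The case $q$ is odd}

In this section $q$ is odd and $t\leq q$. We begin by bounding the intersections of $S$ with planes and with Baer subgeometries. By a {\em Baer subgeometry} we mean the set of points represented in the $\F_q$-span of a basis of $V$.

\begin{lemma} \label{plane}
Let $\pi$ be a plane and let $a\in S\setminus\pi$. In $\Gamma_a$, each point of $S\cap\pi$ has at most $t$ non-neighbours in $\pi$. Moreover, $|S\cap\pi|\leq q+1+3t$.
\end{lemma}

\begin{proof}
A plane through $a$ and $x\in S\cap\pi$ contains at most one further point of $S\cap\pi$, so the first claim follows from Lemma~\ref{twisted}.

For the second we may assume that $|S\cap\pi|>2t+2$, and then $\pi$ contains a triangle of $\Gamma_a$. By Lemma~\ref{span}, its vertices and their common neighbours in $\pi$ lie on a non-degenerate conic over $\F_q$, so there are at most $q+1$ of them. At most $3t$ points of $S\cap\pi$ remain.
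\end{proof}

\begin{lemma} \label{baer}
A Baer subgeometry $\Sigma$ containing more than $12q+5$ points of $S$ contains all of $S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the semilinear involution whose fixed points form $\Sigma$. A plane fixed by $\sigma$ meets $\Sigma$ in a subplane of odd order $q$, and so has at most $q+1$ points of $S\cap\Sigma$. Any other plane meets $\Sigma$ in a subline, and so has at most two.

Suppose that $a\in S\setminus\Sigma$. The line joining $a$ and $a^\sigma$ has at most one further point of $S$. Let $S_0$ be the set of points of $S\cap\Sigma$ off this line, so that $|S_0|>12q+4$. For $x\in S_0$, only one plane through $a$ and $x$ is fixed by $\sigma$. By Lemma~\ref{twisted}, $x$ has at most $t+q\leq 2q$ non-neighbours in $S_0$ in the graph $\Gamma_a$.

We can therefore choose, one at a time, linearly independent and pairwise adjacent $b_1,b_2,b_3,b_4\in S_0$, since each step excludes at most $6q+(q+1)$ points. Let $\Sigma'$ be the Baer subgeometry they define, with the scaling used for $\Gamma_a$. By Lemma~\ref{span}, $\Sigma'$ contains $a$ and all but at most $8q$ points of $S_0$. As $|S_0|-8q>4(q+1)$, it contains a point of $S_0$ lying on no face of the tetrahedron $b_1b_2b_3b_4$. Thus $\Sigma$ and $\Sigma'$ share a frame and are equal, contrary to $a\notin\Sigma$.
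\end{proof}

Next we restrict the main lemma to a plane. Let $\pi=r^\perp$ be a plane containing at least three points of $S$. For $x\in S\cap\pi$ put $\ell_x=x^\perp\cap\pi$. This is the tangent line at $x$ to the Hermitian curve ${\cal H}\cap\pi$, and no three of these lines are concurrent. Since $x^\perp=\langle r\rangle\oplus\ell_x$, we can write
$$
T_x(\lambda r+v)=\sum_{j=0}^t\lambda^{t-j}T_{x,j}(v),
$$
where $T_{x,j}$ is a form of degree $j$ on $\ell_x$.

Fix a determinant function on $\pi$. For $v\in\ell_x$ the linear form $\det(x,v,\cdot)$ vanishes on $\ell_x$, so on $\pi$ we have
$$
\det(x,v,\cdot)=U_x(v)\,h(\cdot,x).
$$
Here $U_x$ is a non-zero linear form on $\ell_x$ with $U_x(x)=0$. Define $g_{x,j}=U_xT_{x,j}$.

\begin{lemma} \label{sign}
If $x,y\in S\cap\pi$ are distinct and $v\in\ell_x\cap\ell_y$, then $g_{x,j}(v)=-g_{y,j}(v)$ for $0\leq j\leq t$.
\end{lemma}

\begin{proof}
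From $\det(x,v,y)=-\det(y,v,x)$ we have $h(y,x)U_x(v)=-h(x,y)U_y(v)$. From Lemma~\ref{segre} we have $h(x,y)T_{x,j}(v)=h(y,x)T_{y,j}(v)$. Multiply the two equations and cancel $h(x,y)h(y,x)$.
\end{proof}

We use this with $j=t$ and with $j=1$. The curve in the next proof is Segre's envelope \cite{Segre1967}.

\begin{lemma} \label{planar}
If $S$ is contained in a plane, then $t\geq q-2$.
\end{lemma}

\begin{proof}
There is a form $G$ of degree $2t+2$ on the plane whose restriction to each $\ell_x$ is $g_{x,t}^2$. Indeed, suppose that a form has the right restriction to $k$ of the lines. By Lemma~\ref{sign}, its error on a further line vanishes at $k$ distinct points. Either the error is zero, or it is removed by adding a multiple of the product of the equations of the $k$ lines.

Since $T_{x,t}(x)=T_x(x)\neq0$, the restriction of $G$ to $\ell_x$ has a zero of order exactly two at $x$. The Hermitian curve is non-singular, of degree $q+1$, and meets its tangent $\ell_x$ at $x$ with multiplicity $q+1$. So it is not a component of the curve $G=0$, and it meets that curve with multiplicity at least two at every point of $S$. By B\'ezout's theorem,
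$$q^2+1-t\leq(t+1)(q+1),$$
which fails for $t\leq q-3$.
\end{proof}

If $\pi$ is twisted then, by Lemma~\ref{twisted}, $t\geq 1$ and $T_{x,0}=0$ for all $x\in S\cap\pi$. We call a twisted plane {\em double} if also $T_{x,1}=0$ for all $x\in S\cap\pi$. If $r^\perp$ is a double plane through $x$ and $y$, then $r$ is a multiple zero of $T_x$ on $x^\perp\cap y^\perp$. Hence
\begin{equation} \label{half}
\mbox{any two points of $S$ lie in at most $q/2$ double planes.}
\end{equation}
The remaining twisted planes contain few triples which are not real. To show this we interpolate in both arguments at once, as Ball and Lavrauw \cite{BL} did for planar arcs.

\begin{lemma} \label{simple}
If $\pi$ is twisted but not double, then there is a set of at most $16$ points which meets every non-real triple of $S\cap\pi$.
\end{lemma}

\begin{proof}
Put $K=S\cap\pi$ and assume that $|K|\geq17$. Write $g_x$ for the quadratic form $g_{x,1}$. These forms are not all zero.

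Choose coordinates on $\pi$ and let $c_x$ be the coefficient vector of the line $\ell_x$. The points $c_x$ form an arc in the dual plane. Using the cross product, put $f_x(Y)=g_x(c_x\times Y)$. The quadratic forms $f_x$ are not all zero, and by Lemma~\ref{sign},
$$
f_x(Y+\lambda c_x)=f_x(Y) \quad\mbox{and}\quad f_x(c_y)=-f_y(c_x)
$$
for all $x,y\in K$.

We claim that all but at most nine of the $c_x$ lie on a curve of degree at most two. We may suppose that no non-zero quadratic form vanishes at all of them. Then there are $x_1,\ldots,x_6\in K$ and quadratic forms $e_1,\ldots,e_6$ such that $f=\sum_i f(c_{x_i})e_i$ for every quadratic form $f$. The form
$$
\Phi(X,Y)=-\sum_{i=1}^6 f_{x_i}(X)e_i(Y)
$$
satisfies $\Phi(c_x,Y)=f_x(Y)$ for all $x\in K$, so it is not zero. The form $\Phi(X,Y)+\Phi(Y,X)$ vanishes at every pair $(c_x,c_y)$, and hence identically.

The three cubic forms $D_i(X)=(\partial\Phi/\partial Y_i)(X,X)$ vanish at every $c_x$, and $\sum_i X_iD_i(X)=2\Phi(X,X)=0$. If they were all zero, then $\Phi$ would be unchanged on adding a multiple of either argument to the other. This would give
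$$
\Phi(X,Y)=\Phi(X,X+Y)=\Phi(-Y,X+Y)=\Phi(-Y,X)=-\Phi(X,Y),
$$
which is impossible for $q$ odd. Since $\sum_i X_iD_i=0$, it follows that two of the $D_i$ are linearly independent. Their greatest common divisor has degree at most two, and they have at most nine common zeros off the curve it defines. This proves the claim.

The curve in the claim contains at least eight points of an arc, so it is a non-degenerate conic. Dually, there is a subset $K'$ of $K$, omitting at most nine points, for which the lines $\ell_x$ are tangent to a non-degenerate conic ${\cal C}$ of $\pi$. Identify $\pi$ with the symmetric square of $\F_{q^2}^2$ so that ${\cal C}$ consists of the points $u^2$. For $x\in K'$ we then have $\ell_x=\{u_xv \ | \ v\in\F_{q^2}^2\}$, for pairwise independent vectors $u_x$. Lemma~\ref{sign} becomes
$$
g_x(u_xu_y)=-g_y(u_xu_y) \qquad (x\neq y).
$$

Fix three points $y$ of $K'$ and let $K''$ consist of the others, so that $|K''|\geq5$. Interpolate the quadratic form $v\mapsto g_x(u_xv)$ at the three vectors $u_y$. By the last equation we obtain a form $E$ of bidegree $(2,2)$ such that $E(u_x,v)=g_x(u_xv)$ for all $x\in K''$. Now $E(u,v)+E(v,u)$ vanishes at $(u_x,u_y)$ for all distinct $x,y\in K''$, and hence identically. So $E$ is the product of $\det(u,v)$ and a symmetric bilinear form. In other words, there is a linear form $s$ on $\pi$ such that
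$$
g_x(u_xv)=\det(u_x,v)\,s(u_xv) \qquad (x\in K'').
$$
If $s$ were zero then, by Lemma~\ref{sign}, every $g_y$ with $y\in K$ would have at least three zeros and so be zero. Thus $s\neq0$, and $s$ vanishes at no more than two points of $K$.

Let $x\in K''$ with $s(x)\neq0$. Since $g_x(x)=0$, the point $x$ is $u_x^2$, the point of contact of $\ell_x$ with ${\cal C}$. If $b$ is the symmetric bilinear form of ${\cal C}$, this means that $h(\cdot,x)=\kappa_x b(\cdot,x)$ on $\pi$ for some scalar $\kappa_x$. For three such points,
$$
[x,y,z]=\kappa_x\kappa_y\kappa_z\,b(x,y)b(y,z)b(z,x)=[x,z,y]=[x,y,z]^q .
$$
We have discarded at most $9+3+2$ points of $K$, and every triple of the rest is real.
\end{proof}

\section{The main theorem}

\begin{theorem} \label{main}
There is an absolute constant $q_0$ with the following property. If $q$ is odd, then $S$ is contained in a classical special set in each of these cases:
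\begin{enumerate}
\item[(i)] $|S|>q^2+1-q/3$;
\item[(ii)] $q\geq q_0$, $|S|\geq q^2-q+1$ and $S$ is not contained in a plane;
\item[(iii)] $q\geq q_0$ and $|S|>q^2-q+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case $t\leq q$, and by Lemma~\ref{allreal} it is enough to show that every triple is real.

\medskip

(i) By Theorem~\ref{special} we may assume that $1\leq t\leq(q-1)/3$. Then $q\geq5$ and, by Lemma~\ref{planar}, $S$ spans $V$.

Let $x,y\in S$ be distinct. The points $a$ for which $\{a,x,y\}$ is real do not all lie in one plane through $x$ and $y$. Otherwise $t+1$ planes through $x$ and $y$ would cover $S$, and Lemma~\ref{plane} would give
$$
\tfrac13(q-1)(3q+2)\leq q^2-1-t\leq(t+1)(q-1+3t)\leq\tfrac13(q-1)(2q+4),
$$
which is false.

So for each twisted plane $\pi$ through $x$ and $y$, there is a point $a\in S\setminus\pi$ such that $x$ and $y$ are adjacent in $\Gamma_a$. If $z\in S\cap\pi$ and $\{x,y,z\}$ is not real, then $z$ is a non-neighbour of $x$ or of $y$ in $\Gamma_a$. By Lemma~\ref{plane} there are at most $2t$ such points $z$. Hence each pair of points lies in at most $2t^2$ non-real triples.

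Suppose that $\{x,y,z\}$ is not real. It is not a triangle of any $\Gamma_a$, so every other point $a$ of $S$ forms a non-real triple with two of $x,y,z$. Therefore $|S|-3\leq3(2t^2-1)$. This gives $|S|\leq6t^2<2q^2/3$, contrary to the hypothesis.

\medskip

(ii) Put $N=|S|-1$, so that $q^2-q\leq N\leq q^2$. We take $q$ to be large, and all implied constants are absolute. By Lemma~\ref{plane}, every plane has at most $4q+1$ points of $S$. The plan is to find a point $a$ for which $\Gamma_a$ is dense, and to deduce that a Baer subgeometry contains many points of $S$.

By Lemma~\ref{simple}, a twisted plane which is not double and has $m$ points of $S$ contains at most $16\binom{m}{2}$ non-real triples. By Lemma~\ref{twisted}, the sum of $\binom{m}{2}$ over all twisted planes is at most $t\binom{|S|}{2}$. So there are $O(q^5)$ non-real triples whose plane is not double. Fix a point $a\in S$ lying in $O(q^3)$ of them.

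Let $\Delta$ be the graph on $S\setminus\{a\}$ in which $x$ and $y$ are adjacent if $a,x,y$ span a double plane. By the choice of $a$, all but $O(q^3)$ of the non-edges of $\Delta$ are edges of $\Gamma_a$. Let $A$ be the set of vertices with fewer than $N/10$ non-neighbours in $\Delta$.

Consider a double plane $\pi$ through $a$. In $\Delta$, each point of $A\cap\pi$ has at least $9N/10-4q$ neighbours outside $\pi$. On the other hand, let $y$ be a vertex outside $\pi$. A plane through $a$ and $y$ meets $\pi$ in a line through $a$, which contains at most one vertex. So by (\ref{half}), $y$ has at most $q/2$ neighbours in $\pi$. Counting edges gives
$$
|A\cap\pi|\,(9N/10-4q)\leq Nq/2,
$$
and so $|A\cap\pi|\leq3q/5$.

Using (\ref{half}) again, a vertex of $A$ has at most $3q^2/10$ neighbours in $A$. Hence
$$|A|\leq1+3q^2/10+N/10\leq N/2.$$
It follows that $\Delta$ has at least $N^2/40$ non-edges, and so $\Gamma_a$ has at least $N^2/50$ edges.

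By convexity, the sum of the cubes of the degrees in $\Gamma_a$ is at least $N^4/25^3$. This sum counts the ordered triples $(b_1,b_2,b_3)$ of vertices, each as many times as it has common neighbours. There are $O(qN^2)$ triples for which $a,b_1,b_2,b_3$ is not a basis of $V$, and they contribute $O(qN^3)$. We can therefore choose a basis $a,b_1,b_2,b_3$ such that $b_1,b_2,b_3$ have at least $N/30^3$ common neighbours in $\Gamma_a$.

With the scaling used for $\Gamma_a$, these common neighbours belong to
$$
V_0=\{v\in V \ | \ h(v,a),\,h(v,b_1),\,h(v,b_2),\,h(v,b_3)\in\F_q\}.
$$
This is the $\F_q$-span of the dual basis, so it defines a Baer subgeometry. As $N/30^3>12q+5$, Lemma~\ref{baer} shows that every $x\in S\setminus\{a\}$ has a non-zero multiple $\lambda x$ in $V_0$. Then $\lambda=h(\lambda x,a)\in\F_q$, so $x\in V_0$. Also $a\in V_0$, since $h(a,a)=0$ and $h(a,b_i)=1$.

In particular $a,b_1,b_2,b_3$ is an $\F_q$-basis of $V_0$ whose Gram matrix has entries in $\F_q$. So $h$ takes values in $\F_q$ on $V_0$, and every triple of $S$ is real.

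\medskip

(iii) Here $t\leq q-3$. By Lemma~\ref{planar}, $S$ is not contained in a plane, and (ii) applies.
\end{proof}

For large odd $q$, the largest set $S$ not contained in a classical special set is thus an arc on a Hermitian curve, and it has between $q^2-q+1$ and $q^2-q+3$ points. We have not determined which of the three values is correct.

\section{Appendix}

The following arcs are due to Kestenband \cite{Kestenband}. We include the short construction, since it supplies the lower bounds used above.

\begin{lemma} \label{kestenband}
For every $q$ there is a set of $q^2-q+1$ coplanar points of ${\cal H}$, no three of which lie in a tangent plane.
\end{lemma}

\begin{proof}
Regard $\F_{q^6}$ as a three-dimensional space over $\F_{q^2}$, and let $\mathrm{Tr}$ be the trace to $\F_{q^2}$. For each non-zero $c\in\F_{q^3}$,
$$h_c(u,v)=\mathrm{Tr}(cuv^{q^3})$$
is a non-degenerate Hermitian form. Let $K$ be the set of points $u$ with $u^{q^3+1}\in\F_q$. Its size is $(q-1)(q^3+1)/(q^2-1)=q^2-q+1$. Its points are isotropic for $h_c$ whenever $\mathrm{Tr}(c)=0$, and these elements $c$ of $\F_{q^3}$ form a two-dimensional space over $\F_q$.

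The Hermitian forms on a line for which three given points are isotropic make up a one-dimensional space over $\F_q$. If a line contained three points of $K$, then some $h_c$ with $c\neq0$ would vanish on it, contrary to non-degeneracy. So $K$ is an arc on a Hermitian curve. Identify this curve with the section of ${\cal H}$ by a non-degenerate plane. Any three points of $K$ span that plane, which is not a tangent plane.
\end{proof}

For $q$ odd, a plane has at most $q+1$ points of a classical special set, so the set in Lemma~\ref{kestenband} is not contained in one.

\begin{thebibliography}{99}

\bibitem{Ball2012} S. Ball, On sets of vectors of a finite vector space in which every subset of basis size is a basis, {\em J. Eur. Math. Soc.} {\bf 14} (2012), 733--748.

\bibitem{BDB} S. Ball and J. De Beule, On sets of vectors of a finite vector space in which every subset of basis size is a basis II, {\em Des. Codes Cryptogr.} {\bf 65} (2012), 5--14.

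\bibitem{BL} S. Ball and M. Lavrauw, Planar arcs, {\em J. Combin. Theory Ser. A} {\bf 160} (2018), 261--287.

\bibitem{BMS} J. Bamberg, G. Monzillo and A. Siciliano, Pseudo-ovals of elliptic quadrics as Delsarte designs of association schemes, arXiv:2104.07999 (2021).

\bibitem{BV} J. Bamberg and G. Van de Voorde, On the Hermitian Veronesean, preprint.

\bibitem{CKM} A. Cossidente, O. H. King and G. Marino, Special sets of the Hermitian surface and Segre invariants, {\em European J. Combin.} {\bf 27} (2006), 629--634.

\bibitem{HT} J. W. P. Hirschfeld and J. A. Thas, Arcs, caps and generalisations in a finite projective space, arXiv:2503.06243 (2025).

\bibitem{Kestenband} B. C. Kestenband, Unital intersections in finite projective planes, {\em Geom. Dedicata} {\bf 11} (1981), 107--117.

\bibitem{PT} S. E. Payne and J. A. Thas, {\em Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.

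\bibitem{PV} T. Penttila and G. Van de Voorde, Extending pseudo-arcs in odd characteristic, {\em Finite Fields Appl.} {\bf 22} (2013), 101--113.

\bibitem{Segre1955} B. Segre, Ovals in a finite projective plane, {\em Canad. J. Math.} {\bf 7} (1955), 414--416.

\bibitem{Segre1967} B. Segre, Introduction to Galois geometries, {\em Atti Accad. Naz. Lincei Mem.} {\bf 8} (1967), 133--236.

\bibitem{Shult} E. E. Shult, Problems by the wayside, {\em Discrete Math.} {\bf 294} (2005), 175--201.

\bibitem{ST1994} E. E. Shult and J. A. Thas, $m$-systems of polar spaces, {\em J. Combin. Theory Ser. A} {\bf 68} (1994), 184--204.

\bibitem{ST1995} E. E. Shult and J. A. Thas, Constructions of polygons from buildings, {\em Proc. London Math. Soc.} {\bf 71} (1995), 397--440.

\bibitem{Szonyi} T. Sz\H{o}nyi, On the number of directions determined by a set of points in an affine Galois plane, {\em J. Combin. Theory Ser. A} {\bf 74} (1996), 141--146.

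\bibitem{Thas2011} J. A. Thas, Generalized ovals in $\PG(3n-1,q)$, with $q$ odd, {\em Pure Appl. Math. Q.} {\bf 7} (2011), 1007--1035.

\end{thebibliography}

\end{document}
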